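\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{algorithmic}
\usepackage{algorithm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}

\newcommand{\C}{\ensuremath{\mathcal C}}
\newcommand{\D}{\ensuremath{\mathcal D}}
\newcommand{\eps}{\varepsilon}

\title{Computing a shortest $k$-link path in a Monge graph\\ in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give two algorithms for finding a minimum-weight path with exactly $k$ links in a complete directed acyclic graph on $n+1$ vertices whose weights satisfy the Monge inequality. The first is deterministic and takes $O(n\log\kappa)$ time, where $\kappa=\min\{k,n-k\}$. The second is always correct and takes $O(n\log\log\kappa)$ expected time. Both use linear space, and neither bound depends on the weights. This improves Schieber's bound of $n2^{O(\sqrt{\log k\log\log n})}$, and answers the question of Aggarwal, Schieber and Tokuyama (1994) of whether $O(n\,\mathrm{polylog}\,n)$ time suffices. It gives faster algorithms for $k$-means on the line, length-limited Huffman codes and largest inscribed $k$-gons.
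\end{abstract}

\section{Introduction}

A \emph{Monge graph} has vertices $0,\ldots,n$ and, for all $i<j$, a directed link $(i,j)$ of real weight $w(i,j)$, such that
\begin{equation}\label{eq:monge}
w(a,c)+w(b,d)\le w(a,d)+w(b,c)\qquad\text{whenever } a\le b<c\le d.
\end{equation}
The \emph{$k$-link path problem} asks for a path of minimum weight from $0$ to $n$ among those with exactly $k$ links. It is the common core of several classical problems: clustering points on a line~\cite{Wu,GLM}, constructing a prefix code of bounded length~\cite{LP,GZ}, and inscribing a largest $k$-gon in a convex polygon~\cite{BDDG,SMAWK}. More examples can be found in~\cite{AST,Sch}.

When the number of links is unrestricted, a shortest path can be found in $O(n)$ time~\cite{Wil,LS}. With the restriction, matrix searching gives $O(nk)$ time~\cite{SMAWK}. One can also charge a penalty $\lambda$ for each link, and look for a penalty under which some unrestricted shortest path has $k$ links. Such a penalty always exists. If the weights are integers of absolute value at most $U$, binary search finds it in $O(n\log(nU))$ time~\cite{BLP,AST}.

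Bounds that do not depend on the weights have been harder to obtain. Aggarwal, Schieber and Tokuyama~\cite{AST} used parametric search to get $O(n\sqrt{k\log n}+n\log n)$ time, and asked whether $O(n\,\mathrm{polylog}\,n)$ is possible. Schieber~\cite{Sch} obtained $n2^{O(\sqrt{\log k\log\log n})}$ time for $k\in\Omega(\log n)$. More recently, Wan~\cite{Wan} obtained $O(\sqrt{nk(n-k)\log(n-k)})$ time with linear space, which answers the question when $k$ or $n-k$ is polylogarithmic. To the best of our knowledge, no better bounds were known.

Our approach comes from the algorithm of Barba, Korman, Langerman and Silveira~\cite{BKLS} for computing a visibility polygon in small workspace. They start from a base algorithm that spends linear time per visible reflex vertex. To speed it up, they maintain a cone of directions and split it with a linear-time ray shooting query, aimed at an approximate median of the reflex vertices in the cone. The boundary then falls apart into independent subchains, on which the base algorithm is fast.

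In our problem, the directions are the penalties, and the role of the reflex vertices is played by the \emph{breakpoints}, that is, the penalties at which the optimal number of links changes. The difficulty is that breakpoints are not part of the input, so finding their median looks as hard as the original problem. We overcome this by showing that subchains are \emph{almost} independent. Cutting the graph at an arbitrary vertex changes the number of breakpoints in any cone by at most two. We can therefore cut the graph into subchains with few breakpoints each, run a base algorithm on them, and read an approximate median off the results.

\subsubsection*{Results}

Section~\ref{sec:prelim} reduces the problem to selecting a breakpoint of given rank, and Section~\ref{sec:break} proves that subchains are almost independent. Section~\ref{sec:base} contains the base algorithm, which takes $O(nK)$ time on a cone with $K$ breakpoints. In Section~\ref{sec:dc} we combine the two. We obtain a deterministic algorithm with running time $O(n\log\kappa)$ and a randomized one with expected running time $O(n\log\log\kappa)$, where $\kappa=\min\{k,n-k\}$. We do not know whether $O(n)$ time is possible.

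{\bf Remark:} several ingredients are known. Path swapping and its use with penalties (Section~\ref{sec:prelim}) are from~\cite{AST,BLP}, and the monotonicity in the proof of Lemma~\ref{lem:key} is a standard consequence of swapping. Schieber's algorithm~\cite{Sch} also locates the penalty by solving smaller instances. The base algorithm is the method of Eisner and Severance~\cite{ES}. Our three selection steps adapt those of Frederickson and Johnson~\cite{FJ}, Blum {\em et al.}~\cite{BFPRT}, and Floyd and Rivest~\cite{FR}. Our contribution is to make these steps applicable, by letting the breakpoints of suitably cut subchains stand in for those of the whole graph.

\section{Preliminaries}\label{sec:prelim}

\subsubsection*{Model and known tools}

As in earlier work, we use a real RAM on which any weight $w(i,j)$ can be evaluated in constant time. Real numbers are only added, subtracted, compared, and multiplied or divided by small integers. The randomized algorithm can draw a uniform integer from a range of size $O(n)$ in constant time. In running times, $\log x$ means $\max\{1,\log_2x\}$. We assume $1\le k<n$, since there is only one path with $n$ links.

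We use the following results.
\begin{itemize}
\item[(T1)] In a Monge graph with $\ell+1$ vertices, a tree of shortest paths from the first vertex to all others can be computed in $O(\ell)$ time, using only additions and comparisons of weights~\cite{Wil,LS}.
\item[(T2)] In such a graph, the minimum weights of paths from the first to the last vertex with $1,2,\ldots,j$ links can be computed in $O(j\ell)$ time and $O(\ell)$ space~\cite{SMAWK}.
\item[(T3)] An element of given rank among $m$ numbers can be found in $O(m)$ time~\cite{BFPRT}.
\end{itemize}

\subsubsection*{Chains, breakpoints and cones}

For $a<b$, the \emph{chain} $\C=[a,b]$ is the subgraph induced by $a,\ldots,b$. It is again a Monge graph, and its \emph{length} is $|\C|=b-a$. A \emph{path of $\C$} is a path from $a$ to $b$. To \emph{cut} $\C$ at vertices $a=c_0<c_1<\cdots<c_m=b$ is to form the $m$ subchains $[c_{i-1},c_i]$. We write $w(P)$ for the weight of a path $P$.

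\begin{lemma}[Path swapping~\cite{AST,BLP}]\label{lem:swap}
Let $P=(p_0,\ldots,p_s)$ and $Q=(q_0,\ldots,q_t)$ be paths with $p_0=q_0$, $q_t\le p_s$ and $1\le s\le t$. For every integer $0\le\delta\le t-s$, we can find in $O(t)$ time a path $P'$ from $p_0$ to $p_s$ with $s+\delta$ links and a path $Q'$ from $q_0$ to $q_t$ with $t-\delta$ links such that $w(P')+w(Q')\le w(P)+w(Q)$.
\end{lemma}
\begin{proof}
Let $i$ be the largest index in $\{0,\ldots,s-1\}$ with $p_i\le q_{i+\delta}$. It exists because $i=0$ qualifies. We have $q_{i+\delta+1}\le p_{i+1}$, by maximality if $i<s-1$, and because $q_t\le p_s$ if $i=s-1$. Put
\[
P'=(q_0,\ldots,q_{i+\delta},p_{i+1},\ldots,p_s),\qquad Q'=(p_0,\ldots,p_i,q_{i+\delta+1},\ldots,q_t).
\]
These paths have the required numbers of links. The claim on their weights is~\eqref{eq:monge} applied to $p_i\le q_{i+\delta}<q_{i+\delta+1}\le p_{i+1}$.
\end{proof}

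Let $f_\C(j)$ be the minimum weight of a path of $\C$ with $j$ links. The \emph{breakpoints} of $\C$ are the numbers
\[
\beta_\C(j)=f_\C(j)-f_\C(j+1),\qquad 1\le j<|\C|.
\]
They are always counted with multiplicity. Let $N_\C(\lambda)$ be the number of breakpoints larger than $\lambda$, let $N^+_\C(\lambda)$ be the number that are at least $\lambda$, and let $\#_\C(J)$ be the number that lie in a real interval $J$. A path is \emph{$\lambda$-optimal} if it is a shortest path between its endpoints once $\lambda$ has been added to the weight of every link.

\begin{observation}\label{obs:convex}
We have $\beta_\C(1)\ge\beta_\C(2)\ge\cdots$. There is a $\lambda$-optimal path of $\C$ with $j$ links if and only if $N_\C(\lambda)+1\le j\le N^+_\C(\lambda)+1$.
\end{observation}
\begin{proof}
Lemma~\ref{lem:swap} with $\delta=1$ gives $2f_\C(j)\le f_\C(j-1)+f_\C(j+1)$, which is the first claim. The second follows because $f_\C(j)+\lambda j$ drops by $\beta_\C(j)-\lambda$ when $j$ increases by one.
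\end{proof}

Our counterpart of ray shooting is the \emph{tangent query} at $\lambda$, which finds where a line of slope $-\lambda$ supports the graph of $f_\C$. Adding a constant to all weights preserves~\eqref{eq:monge}, so we can run (T1) on $\C=[a,b]$ with weights $w+\lambda+\eps$ and with weights $w+\lambda-\eps$. Here $\eps>0$ is sufficiently small, and is handled symbolically by comparing pairs lexicographically. The two runs give $\lambda$-optimal paths with the fewest and with the most links from $a$ to every other vertex. Thus, in $O(|\C|)$ time, a tangent query returns
\begin{itemize}
\item[-] $N_{[a,v]}(\lambda)$ and $N^+_{[a,v]}(\lambda)$ for all $a<v\le b$, and
\item[-] two $\lambda$-optimal paths of $\C$, with $N_\C(\lambda)+1$ and $N^+_\C(\lambda)+1$ links.
\end{itemize}

\begin{observation}\label{obs:path}
Given $\beta_\C(k)$, a minimum-weight $k$-link path of $\C$ can be found in $O(|\C|)$ time.
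\end{observation}
\begin{proof}
A tangent query at $\lambda=\beta_\C(k)$ returns $\lambda$-optimal paths with $s\le k$ and $t>k$ links. Apply Lemma~\ref{lem:swap} with $\delta=k-s$. The total number of links is unchanged and the total weight does not grow, so both new paths are $\lambda$-optimal. One of them has $k$ links, and hence has weight $f_\C(k)$.
\end{proof}

It remains to compute $\beta_\C(k)$, which we call the \emph{target}. A \emph{cone} is a bounded open interval $\Delta=(\alpha,\gamma)$ of penalties. Two tangent queries give $\#_\C(\Delta)=N_\C(\alpha)-N^+_\C(\gamma)$. The \emph{trivial cone} $(\beta_\C(|\C|-1)-1,\ \beta_\C(1)+1)$ contains all breakpoints. It can be computed in $O(|\C|)$ time, by examining the paths that visit at most one interior vertex and those that miss at most one.

Our algorithms maintain a cone that contains the target, and change it only through the operation $\textsc{Narrow}(\lambda)$. This operation makes a tangent query at $\lambda$ and distinguishes three cases.
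\begin{itemize}
\item[-] If $k\le N_\C(\lambda)$, the target is larger than $\lambda$. We set $\alpha\gets\max\{\alpha,\lambda\}$.
\item[-] If $k>N^+_\C(\lambda)$, the target is smaller than $\lambda$. We set $\gamma\gets\min\{\gamma,\lambda\}$.
\item[-] Otherwise the target equals $\lambda$, and the search stops.
\end{itemize}

\section{Understanding the breakpoints}\label{sec:break}

Cutting a chain may change the value of every breakpoint. In this section we show that it nevertheless hardly changes how many breakpoints lie in any given interval.

\begin{lemma}\label{lem:key}
For all vertices $a<b<c$ and every real $\lambda$,
\[
0\le N_{[a,c]}(\lambda)-N_{[a,b]}(\lambda)-N_{[b,c]}(\lambda)\le2
\qquad\text{and}\qquad
0\le N_{[a,b+1]}(\lambda)-N_{[a,b]}(\lambda)\le1.
\]
The same inequalities hold for $N^+$.
\end{lemma}
\begin{proof}
For all sufficiently small $\eps>0$, every chain satisfies $N(\lambda)=N(\lambda+\eps)$ and $N^+(\lambda)=N(\lambda-\eps)$. It is therefore enough to treat $N$, and to assume that $\lambda$ is not a breakpoint of any chain. By Observation~\ref{obs:convex}, all $\lambda$-optimal paths from $x$ to $y$ then have the same number of links, namely $L(x,y)=N_{[x,y]}(\lambda)+1$. Put $L(x,x)=0$.

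We first show that
\begin{equation}\label{eq:mono}
L(x,y)\le L(x,z)\quad\text{and}\quad L(y,z)\le L(x,z)\qquad\text{for } x\le y\le z.
\end{equation}
We may assume $x<y<z$. Let $P$ be a $\lambda$-optimal path from $x$ to $z$, let $Q$ be one from $x$ to $y$, and suppose that $Q$ has more links than $P$. Lemma~\ref{lem:swap} with $\delta=1$ preserves the total number of links and does not increase the total weight. Hence $P'$ is $\lambda$-optimal and has $L(x,z)+1$ links, a contradiction. The second inequality follows by reversing the order of the vertices, which preserves~\eqref{eq:monge}.

Now take a $\lambda$-optimal path from $a$ to $c$. Let $(p,q)$ be its link with $p\le b<q$, and suppose that $i$ links come before it and $j$ links after it. Subpaths of a $\lambda$-optimal path are $\lambda$-optimal, so~\eqref{eq:mono} gives
\[
i=L(a,p)\le L(a,b)\le L(a,q)=i+1,\qquad j=L(q,c)\le L(b,c)\le L(p,c)=j+1.
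\]
As $L(a,c)=i+j+1$, we get $-1\le L(a,c)-L(a,b)-L(b,c)\le1$. Substituting $L=N+1$ proves the first claim.

For the second claim, let $(p,b+1)$ be the last link of a $\lambda$-optimal path from $a$ to $b+1$. By~\eqref{eq:mono}, $L(a,b)\le L(a,b+1)=L(a,p)+1\le L(a,b)+1$.
\end{proof}

\begin{corollary}\label{cor:indep}
Let $\C$ be cut into subchains $\C_1,\ldots,\C_m$. Then:
\begin{itemize}
\item[(i)] $0\le N_\C(\lambda)-\sum_iN_{\C_i}(\lambda)\le2(m-1)$ for every $\lambda$, and likewise for $N^+$;
\item[(ii)] $|\#_\C(J)-\sum_i\#_{\C_i}(J)|\le2(m-1)$ for every bounded interval $J$, whether open, closed or half-open.
\end{itemize}
\end{corollary}
\begin{proof}
For (i), apply Lemma~\ref{lem:key} once per cut. The count in $J$ is the difference of two counts of type $N$ or $N^+$. Thus the error in (ii) is the difference of two numbers in $[0,2(m-1)]$.
\end{proof}

The next lemma lets us spread the breakpoints in a cone evenly over the subchains, without knowing any of their values.

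\begin{lemma}\label{lem:cut}
Let $\Delta$ be a cone, let $K=\#_\C(\Delta)$, and let $g$ be an integer with $2\le g\le K$. In $O(|\C|)$ time we can cut $\C$ into $m=\lfloor K/g\rfloor$ subchains $\C_i$ such that $g-2\le\#_{\C_i}(\Delta)\le2g+1$ for all $i$.
\end{lemma}
\begin{proof}
Let $\C=[a,b]$, and put $F(a)=0$ and $F(v)=\#_{[a,v]}(\Delta)$ for $v>a$. Two tangent queries give all values of $F$. We have $F(a+1)=0$ and $F(b)=K$. By the second claim of Lemma~\ref{lem:key}, consecutive values differ by at most one.

For $0<i<m$, let $c_i$ be the first vertex with $F(c_i)=ig$, and put $c_0=a$ and $c_m=b$. Then $c_0<\cdots<c_m$, and $g\le F(c_i)-F(c_{i-1})\le2g-1$ for every $i$. For $i=1$ this difference equals $\#_{\C_1}(\Delta)$. For $i>1$ it is within $2$ of $\#_{\C_i}(\Delta)$, by Corollary~\ref{cor:indep}(ii) applied to $[a,c_i]$ cut at $c_{i-1}$.
\end{proof}

\section{A cone-sensitive algorithm}\label{sec:base}

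Our base algorithm spends linear time per breakpoint in the cone. It relies on the fact that the \emph{mean} of these breakpoints is easy to compute, because their sum telescopes (see Algorithm~\ref{alg:base}).

\begin{algorithm}[ht]
\caption{Computing $\beta_\C(k)$, given a cone $\Delta=(\alpha,\gamma)$ that contains it}\label{alg:base}
\begin{algorithmic}[1]
\REPEAT
\STATE $s\gets N^+_\C(\gamma)+1$ and $t\gets N_\C(\alpha)+1$
\STATE $\lambda\gets(f_\C(s)-f_\C(t))/(t-s)$
\STATE $\textsc{Narrow}(\lambda)$
\UNTIL{the target is found}
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:base}
Given a cone $\Delta$ that contains $\beta_\C(k)$, Algorithm~\ref{alg:base} computes $\beta_\C(k)$ in $O(|\C|\cdot\#_\C(\Delta))$ time and $O(|\C|)$ space.
\end{theorem}
\begin{proof}
Tangent queries at $\gamma$ and $\alpha$ return $s$ and $t$, together with paths of weights $f_\C(s)$ and $f_\C(t)$. Hence an iteration takes $O(|\C|)$ time. The breakpoints in the current cone are $\beta_\C(s),\ldots,\beta_\C(t-1)$. The target is among them, so $t>s$, and $\lambda$ is their mean. At least one of them is at most $\lambda$, and at least one is at least $\lambda$. Thus every iteration that does not find the target removes a breakpoint from the cone.
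\end{proof}

In particular, for any chain $\D$ and any $1\le j\le\#_\D(\Delta)$, we can compute the $j$-th largest breakpoint of $\D$ in $\Delta$ in $O(|\D|\cdot\#_\D(\Delta))$ time, since it is $\beta_\D(N^+_\D(\gamma)+j)$.

\section{A divide-and-conquer approach}\label{sec:dc}

The mean may be far from the median, so Algorithm~\ref{alg:base} can be slow when the cone contains many breakpoints. We therefore use it only in two places: on the subchains of Lemma~\ref{lem:cut}, to find good values at which to narrow the cone, and on the whole chain once a constant number of breakpoints is left. Algorithm~\ref{alg:main} shows the scheme. Throughout this section we write $n=|\C|$ and $\kappa=\min\{k,n-k\}$.

\begin{algorithm}[ht]
\caption{Computing $\beta_\C(k)$; the search stops as soon as \textsc{Narrow} finds the target}\label{alg:main}
\begin{algorithmic}[1]
\STATE $\Delta\gets$ a cone that contains the target and has $O(\kappa^2)$ breakpoints
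\WHILE{$\#_\C(\Delta)\ge K_0$}
\STATE $\Lambda\gets\textsc{FindPartitionValues}(\C,k,\Delta)$
\STATE $\textsc{Narrow}(\lambda)$ for each $\lambda\in\Lambda$
\ENDWHILE
\STATE Run Algorithm~\ref{alg:base} on $\C$ and $\Delta$
\end{algorithmic}
\end{algorithm}

Here $K_0$ is a constant, and $\Lambda$ has at most two elements. Since \textsc{Narrow} never discards the target, the choice of $\Lambda$ affects only the running time. We first explain line~1, and then give two implementations of \textsc{FindPartitionValues}. We have not tried to optimize constants.

\subsection{The starting cone}

Starting from the trivial cone would already give our bounds with $n$ in place of $\kappa$. The next two lemmas give better cones, for small and for large $k$ respectively. The first follows the elimination scheme of Frederickson and Johnson~\cite{FJ} for selection in sorted lists.

\begin{lemma}\label{lem:small}
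Suppose that $\beta_\D(j)$ can be computed in $O(|\D|\,\tau(j))$ time for every chain $\D$ and every $j<|\D|$, where $\tau(j)\ge1$. Let $2^h$ be the smallest power of two that is at least $k$. Then in
\[
O\Big(n\sum_{i=0}^{h}\tau(2^{i+1})/2^i\Big)
\]
time we can find either $\beta_\C(k)$, or a cone that contains it and has $O(k^2)$ breakpoints.
\end{lemma}
\begin{proof}
Let $m=2^h<2k$. If $n<m(2m+1)$, the trivial cone will do. Otherwise, cut $\C$ into $m$ subchains of length $\lfloor n/m\rfloor$ or $\lceil n/m\rceil$. Each has at least $2m$ breakpoints. Initially all subchains are \emph{active}.

We proceed in rounds $i=0,\ldots,h$. In round $i$ there are $m/2^i$ active subchains, and we compute the value $\beta_\D(2^{i+1})$ for each active $\D$. If $i<h$, we keep the half with the largest values, drop the other half, and let $\lambda_i$ be the smallest value kept. If $i=h$, we let $\lambda_h$ be the value of the only active subchain, and drop it. The active subchains of round $i$ have total length at most $2n/2^i$. Together with (T3), this gives the time bound.

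For $i<h$, each of the $m/2^{i+1}$ subchains that are kept has at least $2^{i+1}$ breakpoints that are at least $\lambda_i$. For $i=h$, one subchain has at least $2m$ such breakpoints. In both cases Corollary~\ref{cor:indep}(i) gives $N^+_\C(\lambda_i)\ge m\ge k$. Hence the target is at least $\lambda=\max_i\lambda_i$.

A subchain $\D$ dropped in round $i$ satisfies $\beta_\D(2^{i+1})\le\lambda_i\le\lambda$, and so $N_\D(\lambda)<2^{i+1}\le2m$. Every subchain is dropped in some round, so Corollary~\ref{cor:indep}(i) gives $N_\C(\lambda)\le2m^2+2m$. It suffices to apply $\textsc{Narrow}(\lambda)$ to the trivial cone.
\end{proof}

\begin{lemma}\label{lem:large}
In $O(n)$ time we can find either $\beta_\C(k)$, or a cone that contains it and has fewer than $3(n-k)$ breakpoints.
\end{lemma}
\begin{proof}
Let $d=n-k$. If $n-1<3d$, the trivial cone will do. Otherwise, for each interior vertex $v$ put
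\[
e(v)=w(v-1,v+1)-w(v-1,v)-w(v,v+1),
\]
and let $\lambda$ be the $3d$-th smallest of these numbers. A path of $\C$ with $j$ links misses exactly $n-j$ vertices. Let $\eps>0$ be sufficiently small.

Consider a $(\lambda+\eps)$-optimal path of $\C$. It has $N_\C(\lambda)+1$ links. If $e(v)\le\lambda$, the path cannot visit all of $v-1$, $v$ and $v+1$, since skipping $v$ would improve it. There are at least $3d$ such vertices $v$, so the path misses at least $d$ vertices. Hence $N_\C(\lambda)<k$, and the target is at most $\lambda$.

Next, for $a<v<b$, inequality~\eqref{eq:monge} gives
\begin{align*}
w(a,v)+w(v-1,b)&\le w(a,b)+w(v-1,v),\\
w(v-1,v+1)+w(v,b)&\le w(v-1,b)+w(v,v+1).
\end{align*}
Adding these yields $w(a,b)-w(a,v)-w(v,b)\ge e(v)$. So a $(\lambda-\eps)$-optimal path visits every $v$ with $e(v)\ge\lambda$, since otherwise inserting $v$ would improve it. It therefore misses fewer than $3d$ vertices. The number of vertices it misses is $n-1-N^+_\C(\lambda)$, which is the number of breakpoints below $\lambda$. Again it suffices to apply $\textsc{Narrow}(\lambda)$ to the trivial cone.
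\end{proof}

\subsection{Deterministic variant}

Set $K_0=20$. The deterministic version of \textsc{FindPartitionValues} takes a median of medians. It cuts $\C$ into $\C_1,\ldots,\C_m$ using Lemma~\ref{lem:cut} with $g=20$. For each $i$ it computes $K_i=\#_{\C_i}(\Delta)$, and uses Algorithm~\ref{alg:base} to find $\mu_i$, the $\lceil K_i/2\rceil$-th largest breakpoint of $\C_i$ in $\Delta$. It returns a single value $\mu$, the $\lceil m/2\rceil$-th largest of $\mu_1,\ldots,\mu_m$.

\begin{lemma}\label{lem:det}
Let $\Delta=(\alpha,\gamma)$ and $K=\#_\C(\Delta)\ge20$. The value $\mu$ is computed in $O(n)$ time, and each of the intervals $(\alpha,\mu]$ and $[\mu,\gamma)$ contains at least $K/16$ breakpoints of $\C$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:cut} we have $18\le K_i\le41$. By Theorem~\ref{thm:base}, finding $\mu_i$ takes $O(|\C_i|)$ time. The lengths $|\C_i|$ add up to $n$, and (T3) finds $\mu$ in $O(m)$ time.

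At least $m/2$ subchains satisfy $\mu_i\ge\mu$, and each of them has at least $9$ breakpoints in $[\mu,\gamma)$. By Corollary~\ref{cor:indep}(ii),
\[
\#_\C([\mu,\gamma))\ge\frac{9m}{2}-2m=\frac{5m}{2}\ge\frac K{16},
\]
where the last step uses $K<20(m+1)\le40m$. The argument for $(\alpha,\mu]$ is symmetric.
\end{proof}

\begin{theorem}\label{thm:det}
The breakpoint $\beta_\C(k)$ can be computed deterministically in $O(n\log\kappa)$ time and $O(n)$ space.
\end{theorem}
\begin{proof}
If $k>n/2$, we execute line~1 with Lemma~\ref{lem:large}. Otherwise we use Lemma~\ref{lem:small} with $\tau(j)=j$, as provided by (T2), which takes $O(n\log k)$ time. In both cases the cone has $O(\kappa^2)$ breakpoints.

By Lemma~\ref{lem:det}, an iteration of the loop takes $O(n)$ time, and either finds the target or removes at least a sixteenth of the breakpoints from the cone. Hence there are $O(\log\kappa)$ iterations. The final call to Algorithm~\ref{alg:base} takes $O(n)$ time. All steps use linear space, which can be reused.
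\end{proof}

\subsection{Randomized variant}

The deterministic variant examines every subchain, and gains only a constant factor per iteration. By examining a random sample instead, we can afford subchains with many more breakpoints. This means fewer cuts, and thus a smaller error in Corollary~\ref{cor:indep}. As in the selection algorithm of Floyd and Rivest~\cite{FR}, we choose two sample values that are likely to enclose the target tightly.

Set $K_0=34^8$. Let $\Delta=(\alpha,\gamma)$ and $K=\#_\C(\Delta)\ge K_0$, and put $g=\lfloor K^{1/4}\rfloor$. Cut $\C$ into $m=\lfloor K/g\rfloor$ subchains using Lemma~\ref{lem:cut}, and compute $K_i=\#_{\C_i}(\Delta)$ for each of them. Let $M$ be the multiset of all breakpoints of the subchains that lie in $\Delta$. By Corollary~\ref{cor:indep}(ii), its size $|M|=\sum_iK_i$ is within $2m$ of $K$. In particular, $K/2\le|M|\le2K$.

We draw $g^2$ independent uniform samples from $M$, without computing $M$ itself. For each sample we choose a pair $(i,j)$ with $1\le j\le K_i$ uniformly at random, and use Algorithm~\ref{alg:base} to find the $j$-th largest breakpoint of $\C_i$ in $\Delta$. Let $y_1\ge\cdots\ge y_{g^2}$ be the samples in sorted order.

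Give the breakpoints of $\C$ in $\Delta$ the \emph{ranks} $1,\ldots,K$ in the order of their indices, so that the target has rank $\rho=k-N^+_\C(\gamma)$. Define
\[
u=\frac{|M|}{g^2},\qquad E=2m+\frac{|M|}{g},\qquad p=\Big\lfloor\frac{\rho-E}{u}\Big\rfloor,\qquad q=\Big\lceil\frac{\rho+E}{u}\Big\rceil.
\]
We have $q\ge1$, and $p\le g^2$ because $\rho-E\le K-2m\le|M|$. The randomized version of \textsc{FindPartitionValues} returns $y_p$ (if $p\ge1$) and $y_q$ (if $q\le g^2$).

The analysis uses the Dvoretzky--Kiefer--Wolfowitz inequality, with the constant of Massart~\cite{Mas}. It states that if $G_\sigma$ is the empirical distribution function of $\sigma$ independent samples from an arbitrary distribution function $G$, then $\Pr[\sup_x|G_\sigma(x)-G(x)|>\eta]\le2e^{-2\sigma\eta^2}$ for every $\eta>0$.

\begin{lemma}\label{lem:rand}
With the randomized version of \textsc{FindPartitionValues}, an iteration of Algorithm~\ref{alg:main} takes $O(n)$ expected time. With probability at least $1/2$, it either finds the target or leaves at most $K^{7/8}$ breakpoints in the cone.
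\end{lemma}
\begin{proof}
A sample comes from $\C_i$ with probability $K_i/|M|=O(g/K)$, and then costs $O(g|\C_i|)$ time by Theorem~\ref{thm:base}. Its expected cost is therefore $O(g^2n/K)$, and all samples together cost $O(g^4n/K)=O(n)$. Choosing the pairs by binary search in the prefix sums of the $K_i$, and sorting the samples, takes $O(m+g^2\log K)=O(n)$ time. The remaining steps are linear as well.

For $\lambda\in\Delta$, let $A(\lambda)=\#_\C((\lambda,\gamma))$ and $A^+(\lambda)=\#_\C([\lambda,\gamma))$, where $\Delta=(\alpha,\gamma)$ is the cone at the start of the iteration. The target is at most $\lambda$ if and only if $A(\lambda)<\rho$. It is at least $\lambda$ if and only if $A^+(\lambda)\ge\rho$. Let $S(\lambda)$ and $S^+(\lambda)$ count the samples in the same two intervals.

Apply the inequality above with $\sigma=g^2$ and $\eta=1/g$. With probability at least $1-2e^{-2}>1/2$, for every $\lambda\in\Delta$ the number of elements of $M$ in $(\lambda,\gamma)$ is within $|M|/g$ of $uS(\lambda)$. Taking limits from the left gives the same statement for $[\lambda,\gamma)$ and $uS^+(\lambda)$. Assume that this event occurs. By Corollary~\ref{cor:indep}(ii),
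\begin{equation}\label{eq:approx}
|A(\lambda)-uS(\lambda)|\le E\quad\text{and}\quad|A^+(\lambda)-uS^+(\lambda)|\le E\qquad\text{for all }\lambda\in\Delta.
\end{equation}
Suppose that the iteration does not find the target. We count the breakpoints that stay in the cone.

\begin{description}
\item[Ranks at most $\rho$.] If $p<1$, there are only $\rho<E+u$ such breakpoints. Otherwise $S(y_p)\le p-1$ and $S^+(y_p)\ge p$. By~\eqref{eq:approx}, $A(y_p)\le u(p-1)+E<\rho$, so the target is at most $y_p$. Hence $\textsc{Narrow}(y_p)$ removes all ranks up to $A^+(y_p)\ge up-E>\rho-2E-u$. In both cases fewer than $2E+u$ of these breakpoints stay.
\item[Ranks above $\rho$.] If $q>g^2$, then $\rho+E>|M|\ge K-E$, so there are only $K-\rho<2E$ such breakpoints. Otherwise $A^+(y_q)\ge uq-E\ge\rho$, so the target is at least $y_q$. Hence $\textsc{Narrow}(y_q)$ removes all ranks above $A(y_q)\le u(q-1)+E<\rho+2E$. In both cases fewer than $2E$ of these breakpoints stay.
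\end{description}
We have $E\le4K/g$, $u\le K/g$ and $g\ge K^{1/4}/2$. So fewer than $4E+u\le34K^{3/4}$ breakpoints stay. This is at most $K^{7/8}$, because $K\ge34^8$.
\end{proof}

\begin{theorem}\label{thm:rand}
The breakpoint $\beta_\C(k)$ can be computed in $O(n\log\log\kappa)$ expected time and $O(n)$ space, by an algorithm whose answer is always correct.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:det}, we may now apply Lemma~\ref{lem:small} with $\tau(j)=\log j$. Its running time becomes $O(n\sum_i(i+1)/2^i)=O(n)$. Together with Lemma~\ref{lem:large}, this executes line~1 in $O(n)$ time for every $k$.

Call an iteration \emph{successful} if it has the outcome described in Lemma~\ref{lem:rand}. The cone starts with $O(\kappa^2)$ breakpoints and never grows, so the loop ends after $O(\log\log\kappa)$ successful iterations. Conditioned on everything that happened before it, an iteration is successful with probability at least $1/2$ and takes $O(n)$ expected time. Thus the expected number of iterations is $O(\log\log\kappa)$. Whether an iteration takes place depends only on the earlier ones, so the expected total time is $O(n\log\log\kappa)$. The final call to Algorithm~\ref{alg:base} takes $O(n)$ time, and all steps use linear space.
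\end{proof}

{\bf Remark:} the numbers do not grow from one iteration to the next. Every penalty that we query is a difference of two path weights, possibly shifted by one or divided by an integer at most $n$. The deterministic algorithm is therefore strongly polynomial.

Combining Theorems~\ref{thm:det} and~\ref{thm:rand} with Observation~\ref{obs:path} gives our main result.

\begin{theorem}\label{thm:main}
Given a Monge graph on the vertices $0,\ldots,n$ and an integer $1\le k<n$, let $\kappa=\min\{k,n-k\}$. A minimum-weight path from $0$ to $n$ with exactly $k$ links can be computed with $O(n)$ space, in $O(n\log\kappa)$ deterministic time or in $O(n\log\log\kappa)$ expected time.
\end{theorem}

Known reductions carry these bounds over to the problems named in the introduction.

\begin{corollary}
The following bounds hold.
\begin{itemize}
\item[(a)] An optimal $k$-means clustering of $n$ sorted real numbers can be computed in $O(n\log k)$ deterministic time or $O(n\log\log k)$ expected time.
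\item[(b)] For $n$ sorted positive frequencies and an integer $L\ge\log_2n$, an optimal binary prefix code with words of length at most $L$ can be computed in $O(n\log L)$ deterministic time or $O(n\log\log L)$ expected time.
\item[(c)] A $k$-gon of maximum area or perimeter inscribed in a convex $n$-gon can be computed in $O(n\log n)$ deterministic time, for every $3\le k\le n$.
\end{itemize}
\end{corollary}
\begin{proof}
For (a), let $w(i,j)$ be the sum of the squared distances of the points $x_{i+1},\ldots,x_j$ to their mean. These weights are Monge, they can be evaluated in constant time from prefix sums, and optimal $k$-link paths give optimal clusterings~\cite{Wu,GLM}.

For (b), let $z_1\le\cdots\le z_n$ be the frequencies, continued beyond $z_n$ by a prohibitively large constant. The weights $w(i,j)=z_1+\cdots+z_{2j-i}$ are Monge, and a minimum-weight path from $0$ to $n-1$ with at most $L$ links gives an optimal code tree in linear time~\cite{LP,AST,GZ}. We compute an unrestricted shortest path by (T1). If it has more than $L$ links, then by Observation~\ref{obs:convex} the best path with exactly $L$ links is the answer.

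For (c), let $v_0,\ldots,v_n=v_0$ be the vertices of the polygon. The best $k$-gon through $v_0$ is a minimum-weight $k$-link path for the Monge weights $-\mathrm{area}(v_0v_iv_j)$ or $-|v_iv_j|$, respectively~\cite{AST}. Given this $k$-gon, an optimal one can be found in $O(n\log n)$ further time~\cite{BDDG,SMAWK}.
\end{proof}

\end{document}
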